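\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\fh{{\mathfrak h}}
\def\DA{{\rm A}}
\def\DB{{\rm B}}
\def\DC{{\rm C}}
\def\DD{{\rm D}}
\def\DE{{\rm E}}
\def\DF{{\rm F}}
\def\DG{{\rm G}}
\def\HH{{\rm H}}

\begin{document}

\title[A short proof of the classification of nestings]{A short proof of the classification of nestings of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mu\~noz, Occhetta and Sol\'a Conde that lists the projections between rational homogeneous varieties of classical type admitting a section. A section confines the common zeros of the Weyl group invariants of low degree to finitely many hyperplanes. This reduces the problem to projective spaces and quadrics, where it is solved by adjunction. The same obstruction shows that no section exists in the exceptional types.
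\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A morphism between two Grassmannians of a vector space is a \emph{nesting map} if it sends each subspace to a larger one that contains it. De Concini and Reichstein \cite{DCR} proved that such maps only arise from symplectic forms, by sending a line to its orthogonal hyperplane. The corresponding topological problem, on the splitting of universal bundles, had been studied by Glover, Homer and Stong \cite{GHS} and by Stong \cite{St}.

Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} extended the question to every simple complex algebraic group $G$. Write $\cD$ for the Dynkin diagram of $G$, and $\cD(I)$ for the rational homogeneous variety obtained by marking a set of nodes $I$. For disjoint nonempty sets of nodes $I$ and $J$, they call an algebraic section of $\cD(I\cup J)\to\cD(I)$ a \emph{nesting of type $(\cD,I,J)$}.

There are three examples (see \cite[Section~4]{MOS}). The first is the symplectic one. In the second, a maximal isotropic subspace of a quadratic space of even dimension is intersected with a fixed nondegenerate hyperplane. In the third, a point $[x]$ of the quadric $Q^5$ of complex octonions of square zero is sent to the plane $\{[y]\in Q^5\mid xy=0\}$. Our aim is to give a new proof of the main result of \cite{MOS}, by which no other type occurs for the classical groups.

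\begin{theorem}[{\cite[Theorem~1.1]{MOS}}]\label{thm:main}
Suppose that $\cD$ is connected and of classical type, and that a nesting of type $(\cD,I,J)$ exists. Then, up to an isomorphism of diagrams, $(\cD,I,J)$ is one of
$$
(\DA_{2n-1},1,2n-1),\ n\geq 2,\qquad (\DB_3,1,3),\qquad (\DD_n,n-1,n),\ n\geq 4.
$$
\end{theorem}

The proof in \cite{MOS}, which is the only one we know of, first describes all the nestings of these three types and their behaviour in bundles over $\P^1$. That information is used to reduce to the case in which $I$ is an extremal node. The resulting cases are then treated with explicit presentations of cohomology rings, inequalities for Schur polynomials of nef bundles, and a Schwarzenberger condition.

Our proof has two steps, and uses no result from \cite{DCR,GHS,MOS,St}. First we show that a nesting forces the cone defined by the Weyl group invariants of low degree to lie in a finite union of hyperplanes (Proposition~\ref{prop:key}). This applies directly to arbitrary $I$ and $J$. By a Vandermonde argument, it leaves only the type $(\DD_n,n-1,n)$ and the cases in which $I$ is the first node, so that $\cD(I)$ is a projective space or a quadric. In the latter cases a nesting yields a vector bundle with a section vanishing on a subvariety of degree one or two, and the normal bundle of that subvariety determines the answer.

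The first step also disposes of the exceptional groups in a few lines. The following statement was suggested in the introduction of \cite{MOS}, and proved there for $\DG_2$.

\begin{theorem}\label{thm:exc}
If $\cD$ is of type $\DE_6$, $\DE_7$, $\DE_8$, $\DF_4$ or $\DG_2$, then no triple $(\cD,I,J)$ admits a nesting.
\end{theorem}

Several ingredients come from earlier work. The idea of studying the retraction that a nesting induces in cohomology is used in \cite{MOS}, and in type $\DA$ it goes back to \cite{DCR,GHS,St}. The factorizations (\ref{eq:proj}) and (\ref{eq:quad}) below are versions of identities in \cite[Section~6.2]{MOS}, where one also finds the passage from an even dimensional quadric to a hyperplane section. As we recall it, the argument for Grassmannians in \cite{DCR} also relies on an irreducibility property of symmetric polynomials, which is the role played here by Lemma~\ref{lem:cone}. The curves in that lemma are classical generalizations of Bring's curve. The relation between eigenvectors and degrees of invariants used in Section~\ref{sec:exc} belongs to Springer's theory \cite{Sp}.

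\medskip

\noindent{\bf Contents of the paper.} Section~\ref{sec:prelim} recalls the standard facts we need and proves two lemmas. The obstruction and the reduction to the first node occupy Section~\ref{sec:reduc}, and the proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:main}. Section~\ref{sec:exc}, which is not needed for that proof, deals with Theorem~\ref{thm:exc}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Rational homogeneous varieties and invariants}

The ground field is $\C$, and $\P(V)$ is the space of lines in $V$. The nodes $1,\dots,n$ of $\cD$ are numbered as in Bourbaki, which agrees with \cite{MOS}, and in type $\DD_n$ we take $n\geq 4$. Let $\fh$ be a Cartan subalgebra, $W$ the Weyl group, and $\omega_1,\dots,\omega_n\in\fh^\vee$ the fundamental weights. For a set of nodes $I$, let $W_I\subset W$ be generated by the simple reflections at the nodes \emph{outside} $I$, and put $R_I:=\C[\fh]^{W_I}$. We will use two classical theorems.

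\medskip

\noindent{\bf Chevalley's theorem} (see \cite[Chapter~3]{Hum}). The ring $R_I$ is a polynomial ring. It is freely generated by the $\omega_i$, $i\in I$, and the homogeneous basic invariants of the connected components of $\cD\setminus I$. The largest degree of a basic invariant of a connected diagram is its Coxeter number, which is $k+1$ for $\DA_k$, $2k$ for $\DB_k$ and $\DC_k$, and $2k-2$ for $\DD_k$.

\medskip

\noindent{\bf Borel's theorem} (see \cite{Bo} and \cite[\S5]{BGG}). The ring $\HH^\bullet(\cD(I),\C)$ is the quotient of $R_I$ by the ideal generated by the homogeneous $W$-invariants of positive degree. A polynomial $g$ of degree $k$ gives a class $[g]\in \HH^{2k}$, and the pullback by $\cD(I\cup J)\to\cD(I)$ is induced by the inclusion $R_I\subset R_{I\cup J}$. The classes $[\omega_i]$, $i\in I$, form a basis of $\HH^2(\cD(I),\Z)$, and $[\omega_i]$ is ample on $\cD(i)$.

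\medskip

Since $W_I$ is finite, every $\C$-algebra homomorphism $R_I\to\C$ is the evaluation at a point of $\fh$, and that point is unique up to $W_I$.

In the classical types we use the standard coordinates $x_s$ and the power sums $p_l=\sum_s x_s^l$. Basic invariants are then as follows:
$$
\begin{array}{l|l|l}
\cD&\fh&\text{basic invariants}\\\hline
\DA_n&\{p_1=0\}\subset\C^{n+1}&p_2,p_3,\dots,p_{n+1}\\
\DB_n,\DC_n&\C^n&p_2,p_4,\dots,p_{2n}\\
\DD_n&\C^n&p_2,p_4,\dots,p_{2n-2},\ x_1\cdots x_n
\end{array}
$$

\subsection{A lemma on power sums}

\begin{lemma}\label{lem:cone}
For $k\geq 3$ and $e\in\{1,2\}$, the cone
$$
Z_{k,e}:=\{x\in\C^k\mid p_e(x)=p_{2e}(x)=\dots=p_{(k-2)e}(x)=0\}
$$
is irreducible. Its linear span is $\{p_1=0\}$ if $e=1$, and $\C^k$ if $e=2$.
\end{lemma}

\begin{proof}
Let $0\neq x\in Z_{k,e}$. Let $y_1,\dots,y_q$ be the distinct nonzero values among the $x_s^e$, and $a_1,\dots,a_q>0$ their multiplicities. Then $\sum_i a_iy_i^l=0$ for $1\leq l\leq k-2$. The Vandermonde matrix $(y_i^l)_{1\leq i,l\leq q}$ is invertible, so $q>k-2$. By Vandermonde again, the Jacobian matrix $(el\,x_s^{el-1})_{l,s}$ of the equations has rank $k-2$ at $x$. Hence the equations define a smooth complete intersection curve in $\P^{k-1}$. Such a curve is connected \cite[III, Exercise~5.5]{Ha}, so it is irreducible.

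The span of $Z_{k,e}$ is nonzero and stable under permutations of the coordinates, and also under sign changes if $e=2$. These groups act irreducibly on $\{p_1=0\}$ and on $\C^k$, respectively.
\end{proof}

\subsection{A lemma on Chern classes}

Let $X$ be $\P^m$ or a smooth quadric $Q^m\subset\P^{m+1}$, with hyperplane class $H$. The subring $\Q[H]\subset \HH^\bullet(X,\Q)$ is isomorphic to $\Q[t]/(t^{m+1})$. If a vector bundle $\cE$ of rank $r\leq m$ has its Chern classes in $\Q[H]$, we let $P_\cE\in\Q[t]$ be the polynomial of degree at most $r$ such that $c(\cE)=P_\cE(H)$. Recall that
\begin{equation}\label{eq:tangent}
c(T_{\P^k})=(1+H)^{k+1},\qquad c(T_{Q^k})=\frac{(1+H)^{k+2}}{1+2H}.
\end{equation}

\begin{lemma}\label{lem:chern}
Let $\cE$ be a globally generated bundle of rank $r$ on $X$, where $2\leq r\leq (m+1)/2$, with Chern classes in $\Q[H]$. Suppose that $P_\cE$ has $r$ distinct roots, all of modulus one. Then $X$ is a quadric. If in addition $P_\cE(-1)=0$, then $(m,r)=(5,3)$.
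\end{lemma}

\begin{proof}
As $P_\cE(0)=1$, the leading coefficient of $P_\cE$ is a rational number of modulus one, so $c_r(\cE)=\pm H^r$. By Bertini's theorem for globally generated bundles (see \cite[Chapter~5]{EH}), the zero scheme $Y$ of a general section is smooth of pure codimension $r$, has class $c_r(\cE)$, and has normal bundle $\cE_{|Y}$. Therefore $P_\cE$ is monic and $\deg Y=\deg X\leq 2$. On any connected component $Y_0$ of $Y$ we have
$$
P_\cE(H_{|Y_0})=c(T_X)_{|Y_0}\,/\,c(T_{Y_0}).
$$
This determines $P_\cE$ modulo $t^{m-r+1}$, and $m-r+1\geq r$ by hypothesis.

Suppose that $Y$ is connected. By its degree, it is a linear space if $X=\P^m$, and a smooth quadric in its linear span if $X=Q^m$. In both cases (\ref{eq:tangent}) gives $P_\cE\equiv(1+t)^r$ modulo $t^r$. Both sides are monic of degree $r$, so they are equal. This is impossible, because $r\geq 2$ and the roots of $P_\cE$ are distinct.

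Hence $X$ is a quadric and $Y$ consists of two linear spaces. Now (\ref{eq:tangent}) shows that
$$
F(t):=(1+2t)P_\cE(t)-(1+t)^{r+1},
$$
a monic polynomial of degree $r+1$, is divisible by $t^{m-r+1}$. If $P_\cE(-1)=0$, it is also divisible by $1+t$. Since $m-r+1\geq r$, this forces $m=2r-1$ and $F=t^r(1+t)$, that is,
$$
(1+2t)P_\cE(t)=(1+t)\big((1+t)^r+t^r\big).
$$
Setting $t=-1/2$ shows that $r$ is odd. Every root $z\neq-1$ of $P_\cE$ satisfies $|1+z|=|z|=1$, so $z=\exp(\pm 2\pi i/3)$. Thus $r\leq 3$, and $(m,r)=(5,3)$.
\end{proof}

\section{Reduction to the first node}\label{sec:reduc}

Given a proper set of nodes $I$, let $h(I)$ be the largest Coxeter number of a connected subdiagram of $\cD$ disjoint from $I$. For $k\geq 1$ put
$$
\Sigma_k:=\{v\in\fh\mid g(v)=0\text{ for all homogeneous }g\in\C[\fh]^W\text{ with }1\leq \deg g\leq k\}.
$$
These cones decrease as $k$ grows.

\begin{proposition}\label{prop:key}
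Let $\sigma$ be a nesting of type $(\cD,I,J)$, with $\cD$ of any type, and let $j\in J$. Write $\sigma^*[\omega_j]=\sum_{i\in I}d_i[\omega_i]$ with $d_i\in\Z$, and consider the nonzero weight
$$
\nu:=\omega_j-\sum_{i\in I}d_i\omega_i.
$$
Then every irreducible subvariety of $\Sigma_{h(I)}$ lies in a hyperplane $\ker(u\nu)$, for some $u\in W_I$.
\end{proposition}

\begin{proof}
Put $h=h(I)$. The hyperplanes are finite in number, so it suffices to show that each point $v\in\Sigma_h$ lies in one of them.

By Borel's theorem, a class $\alpha=[g]\in \HH^{2k}(\cD(I),\C)$ with $k\leq h$ has a well defined value $\alpha(v):=g(v)$. This evaluation is linear, and it respects products of classes whose degrees $k$ add up to at most $h$.

By Chevalley's theorem, $R_I$ and $R_{I\cup J}$ are polynomial rings on homogeneous generators of degree at most $h$. So we may define a homomorphism $\chi:R_{I\cup J}\to\C$ by prescribing
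$$
\chi(g)=(\sigma^*[g])(v)
$$
on the generators. The same formula then holds for every homogeneous $g\in R_{I\cup J}$ of degree at most $h$. In particular $\chi(\nu)=0$. Since $\sigma$ is a section, the formula also gives $\chi(g)=g(v)$ for the generators of $R_I$, and hence for all $g\in R_I$.

Now $\chi$ is the evaluation at some $v'\in\fh$. As $R_I$ does not separate $v'$ from $v$, we have $v=uv'$ for some $u\in W_I$. Then $(u\nu)(v)=\nu(v')=\chi(\nu)=0$.
\end{proof}

\begin{proposition}\label{prop:red}
Let $\cD$ be of classical type, and suppose that $(\cD,I,J)$ admits a nesting. Then, up to an isomorphism of diagrams, either $I=\{1\}$ or $(\cD,I,J)=(\DD_n,n,n-1)$.
\end{proposition}

\begin{proof}
Suppose that no isomorphism takes $I$ to $\{1\}$. Fix a nesting $\sigma$ and any $j\in J$, and let $\nu$ be as in Proposition~\ref{prop:key}.

\smallskip

\noindent\emph{Type $\DA_n$.} As $I\neq\{1\},\{n\}$, a connected subdiagram disjoint from $I$ has at most $n-2$ nodes, so $h(I)\leq n-1$. Thus $\Sigma_{h(I)}$ contains $\Sigma_{n-1}=Z_{n+1,1}$. By Lemma~\ref{lem:cone} this cone is irreducible and spans $\fh$, against Proposition~\ref{prop:key}.

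\smallskip

\noindent\emph{Types $\DB_n$ and $\DC_n$.} The isomorphism $\DB_2\simeq\DC_2$ exchanges the labels of the nodes, so $n\geq 3$. As $I\neq\{1\}$, we have $h(I)\leq\max\{n,2n-4\}\leq 2n-3$. Thus $\Sigma_{h(I)}$ contains $\Sigma_{2n-3}=Z_{n,2}$, and we reach the same contradiction.

\smallskip

\noindent\emph{Type $\DD_n$.} Here $h(I)\leq 2n-5$. Indeed, for $n\geq 5$ the condition $I\neq\{1\}$ gives $h(I)\leq\max\{n,2n-6\}$, and for $n=4$ the conditions $I\neq\{1\},\{3\},\{4\}$ give $h(I)\leq 3$. So $\Sigma_{h(I)}$ contains the copy of $Z_{n-1,2}$ lying in each coordinate hyperplane $\{x_s=0\}$. By Lemma~\ref{lem:cone} and Proposition~\ref{prop:key}, every coordinate hyperplane is of the form $\ker(u\nu)$ with $u\in W_I$. Since $W$ acts by signed permutations, it follows that $\nu$ is a multiple of a coordinate, and that $W_I$ permutes the coordinate hyperplanes transitively.

By transitivity, $W_I$ fixes none of the forms
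$$
\omega_i=x_1+\dots+x_i\quad(i\leq n-2),\qquad \omega_{n-1}+\omega_n=x_1+\dots+x_{n-1}.
$$
Hence $I$ is $\{n-1\}$ or $\{n\}$, and by symmetry we may take $I=\{n\}$. Suppose that $j\leq n-2$. In
$$
\nu=x_1+\dots+x_j-\frac{d_n}{2}(x_1+\dots+x_n)
$$
both $x_{n-1}$ and $x_n$ have coefficient $-d_n/2$, so $d_n=0$. The morphism $\DD_n(n)\to\DD_n(j)$ induced by $\sigma$ then pulls an ample class back to zero, and so is constant. This means that all the maximal isotropic subspaces of one family contain a fixed $j$-dimensional subspace. But their intersection is a proper $\mathrm{SO}(2n)$-stable subspace of $\C^{2n}$, hence zero. We conclude that $J=\{n-1\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to consider $I=\{1\}$. Let $V$ be the natural representation. Then $X=\cD(1)$ is $\P(V)$ in types $\DA$ and $\DC$, and a smooth quadric in $\P(V)$ in types $\DB$ and $\DD$. Let $\cL=\cO_X(-1)\subset V\otimes\cO_X$ be the tautological line bundle. Pulling back the tautological flag by a nesting gives subbundles of $V\otimes \cO_X$ that contain $\cL$, and we now determine their possible ranks.

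\subsection{Projective spaces}

The following statement is due to De Concini and Reichstein \cite{DCR}. We deduce it from Lemma~\ref{lem:chern}.

\begin{proposition}\label{prop:proj}
On $X=\P^m$, let $\cS\subset V\otimes\cO_X$ be a subbundle of rank $r$ containing $\cL$, with $2\leq r\leq m$. Then $r=m$ and $m$ is odd.
\end{proposition}

\begin{proof}
Put $\cA=\cS/\cL$ and $\cB=(V\otimes\cO_X)/\cS$. Their ranks add up to $m$, and $c(\cA)c(\cB)=(1-H)^{-1}$. Hence $P_\cA P_\cB=1+t+\dots+t^m$ in $\Q[t]$. Since $P_\cS=(1-t)P_\cA$, we get
\begin{equation}\label{eq:proj}
P_{\cS^\vee}(-t)\,P_\cB(t)=1-t^{m+1}.
\end{equation}
The bundles $\cS^\vee$ and $\cB$ are globally generated, and their ranks add up to $m+1$. By (\ref{eq:proj}), each of their polynomials has degree equal to the rank, and has simple roots of modulus one. One of the two ranks is at most $(m+1)/2$, and by Lemma~\ref{lem:chern} it must be $1$. As $r\geq 2$, this is the rank of $\cB$, so $r=m$. Finally $P_\cB=1\pm t$, and the sign is positive because $\cB$ is globally generated. Thus $-1$ is a root of $1-t^{m+1}$, and $m$ is odd.
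\end{proof}

\subsection{Quadrics}

\begin{proposition}\label{prop:quad}
On $X=Q^m$, $m\geq 3$, let $\cS\subset V\otimes\cO_X$ be an isotropic subbundle of rank $r\geq 2$ containing $\cL$. Then $(m,r)$ is $(5,3)$ or $(6,4)$.
\end{proposition}

\begin{proof}
We have $2r\leq\dim V=m+2$. Suppose first that $2r\leq m+1$. The successive quotients of $\cL\subset\cS\subset\cS^\perp\subset\cL^\perp$ are $\cA=\cS/\cL$, $\cK=\cS^\perp/\cS$ and $\cA^\vee$. Their ranks add up to $m$, and
$$
c(\cA)\,c(\cK)\,c(\cA^\vee)=c(\cL^\perp/\cL)=(1-H^2)^{-1}.
$$
Since $\HH^{2k}(X,\Q)=\Q H^k$ for $k<m/2$, and $\cA$ has rank $r-1<m/2$, the Chern classes of $\cA$ lie in $\Q[H]$. Then so do those of $\cK$ and $\cS$, and in $\Q[t]$ we have
\begin{equation}\label{eq:quad}
P_\cA(t)\,P_\cA(-t)\,P_\cK(t)=1+t^2+t^4+\dots+t^{2\lfloor m/2\rfloor}.
\end{equation}
It follows that $\deg P_\cA=r-1$, for otherwise the left side would have degree at most $m-2$. The roots of the right side are simple, of modulus one, and different from $\pm1$. So $P_{\cS^\vee}(t)=(1+t)P_\cA(-t)$ has $r$ distinct roots of modulus one, among them $-1$. Lemma~\ref{lem:chern}, applied to the globally generated bundle $\cS^\vee$, gives $(m,r)=(5,3)$.

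Now suppose that $2r=m+2$, so that $m\geq 4$ and $r\geq 3$. A nondegenerate hyperplane $V'\subset V$ contains no isotropic subspace of dimension $r$. Intersecting the fibers of $\cS$ with $V'$ therefore gives, on $Q^{m-1}=X\cap\P(V')$, an isotropic subbundle of rank $r-1$ containing the tautological line bundle. By the first case, $(m-1,r-1)=(5,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The triples $(\DD_n,n,n-1)$ and $(\DD_n,n-1,n)$ are isomorphic, so by Proposition~\ref{prop:red} we may assume that $I=\{1\}$. For each $j\in J$ the nesting gives a subbundle $\cS_j\subset V\otimes\cO_X$ containing $\cL$, which is isotropic in types $\DB$, $\DC$ and $\DD$. Its rank is $j$, except for $j=n-1$ in type $\DD_n$, where it is $n$.

In type $\DA_n$ we have $X=\P^n$, and Proposition~\ref{prop:proj} shows that $n$ is odd and $J=\{n\}$. In type $\DC_n$ we have $X=\P^{2n-1}$ and $2\leq j\leq n<2n-1$, which the same proposition excludes.

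In type $\DB_n$ we have $X=Q^{2n-1}$, and Proposition~\ref{prop:quad} gives $n=3$ and $J=\{3\}$. In type $\DD_n$ we have $X=Q^{2n-2}$, and it gives $n=4$ and $J\subset\{3,4\}$. If $J=\{3,4\}$, then $\cS_3\cap\cS_4$ is an isotropic subbundle of rank $3$ on $Q^6$ containing $\cL$, which Proposition~\ref{prop:quad} also excludes. The remaining triples $(\DD_4,1,3)$ and $(\DD_4,1,4)$ are isomorphic to $(\DD_4,3,4)$.
\end{proof}

\section{Exceptional types}\label{sec:exc}

Here we use that the linear form $\nu$ of Proposition~\ref{prop:key} is rational, that is, it lies in the $\Q$-span $\fh^\vee_\Q$ of the weights.

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Suppose that a nesting exists, and let $\nu$ be as in Proposition~\ref{prop:key}. For $\cD=\DG_2,\DF_4,\DE_6,\DE_7,\DE_8$, the largest Coxeter number of a proper connected subdiagram is attained by $\DA_1,\DB_3,\DD_5,\DE_6,\DE_7$. Hence $h(I)\leq 2,6,8,12,18$, respectively.

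Let $v\in\fh$ be an eigenvector of an element of $W$, whose eigenvalue $\zeta$ is a primitive $k$-th root of unity with $k>h(I)$. A homogeneous invariant $g$ satisfies $g(v)=\zeta^{\deg g}g(v)$, so $v\in\Sigma_{h(I)}$. By Proposition~\ref{prop:key}, the kernel of the $\Q$-linear map
$$
\operatorname{ev}_v:\fh^\vee_\Q\to\C,\qquad\mu\mapsto\mu(v),
$$
contains a $W$-conjugate of $\nu$. The image of $\operatorname{ev}_v$ is nonzero and stable under multiplication by $\zeta$, so its dimension is at least $[\Q(\zeta):\Q]=\varphi(k)$. Therefore
\begin{equation}\label{eq:phi}
1\leq\dim\ker(\operatorname{ev}_v)\leq n-\varphi(k).
\end{equation}

An eigenvector with eigenvalue $\zeta$ exists whenever $k$ is the degree of a basic invariant. Indeed, choose $v$ at which that invariant is $1$ and the other basic invariants vanish. Then the invariants do not separate $v$ from $\zeta v$, so $\zeta v\in Wv$.

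For $\DG_2,\DF_4,\DE_6,\DE_8$ we take the degrees $k=6,12,9,30$, respectively (see \cite[Section~3.7]{Hum}). In each case $k>h(I)$ and $\varphi(k)=n$, against (\ref{eq:phi}).

For $\DE_7$, the stabilizers of $\omega_2$ and $\omega_7$ in $W$ are Weyl groups of types $\DA_6$ and $\DE_6$, which have basic invariants of degrees $7$ and $9$. So, for $i=2$ and $i=7$, there is an element $w$ fixing $\omega_i$ with an eigenvector $v$ whose eigenvalue has order $7$ and $9$, respectively. In particular $\omega_i(v)=0$. Since $-1\in W$, we may apply (\ref{eq:phi}) to $-w$, with $k=14$ and $k=18$. In both cases $\varphi(k)=6$, so $\ker(\operatorname{ev}_v)=\Q\omega_i$. Thus $\nu$ is conjugate both to a multiple of $\omega_2$ and to a multiple of $\omega_7$. This is impossible, because their stabilizers have different orders, $5040$ and $51840$.
\end{proof}

\end{document}
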